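\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quantitative P\'al inequalities via the largest triangle]{The quantitative P\'al inequalities via the largest inscribed triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of P\'al, no planar convex body has less area than the equilateral triangle of the same width. Lucardesi and Zucco showed that the excess of area controls linearly three measures of the distance from that triangle, based on the inradius, the Hausdorff distance and the symmetric difference. We give a short proof of all three estimates, for every convex body and with better constants. It rests on one quadratic inequality for the largest triangle contained in the body.
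\end{abstract}

\maketitle

\section{Introduction}

In 1921 P\'al \cite{pal} settled the convex case of Kakeya's needle problem. His main step concerns the area $|K|$ and the \emph{width} $\omega(K)$ of a planar convex body $K$ (a compact convex set with interior points), where $\omega(K)$ is the width of the narrowest strip containing $K$. He proved that the \emph{deficit}
\[
\delta(K):=\frac{|K|}{\omega^2(K)}-\frac1{\sqrt3}
\]
is non-negative, and vanishes only for equilateral triangles. The classical argument, presented in \cite{yagbol}, bounds $|K|$ from below by the area of an inscribed disk with three caps attached.

Lucardesi and Zucco \cite{LZ} made this inequality quantitative in three ways, and the purpose of this paper is to give a simpler proof of their three theorems. The first one involves the inradius $r(K)$, through the quantity
\[
\eta(K):=\frac{r(K)}{\omega(K)}-\frac13 .
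\]

\begin{theorem}[Inradius version]\label{teo1}
Every planar convex body $K$ satisfies
\[
\delta(K)\ge \frac{\pi-\sqrt3}{2}\,\eta(K).
\]
\end{theorem}

The second one compares $K$ with equilateral triangles in the Hausdorff distance $d_{\mathcal H}$. Let $\mathcal E(K)$ be the family of equilateral triangles of width $\omega(K)$, and set
\[
\alpha(K):=\inf_{E\in\mathcal E(K)}\frac{d_{\mathcal H}(K,E)}{\omega(K)} .
\]

\begin{theorem}[Hausdorff version]\label{teo2}
Every planar convex body $K$ satisfies
\[
\delta(K)\ge \frac1{53}\,\alpha(K).
\]
\end{theorem}

The third one uses the area of the symmetric difference, that is, the Fraenkel asymmetry
\[
\mathcal A(K):=\inf_{E\in\mathcal E(K)}\frac{|K\Delta E|}{\omega^2(K)} .
\]

\begin{theorem}[Fraenkel version]\label{teo3}
Every planar convex body $K$ satisfies
\[
\delta(K)\ge \frac1{61}\,\mathcal A(K).
\]
\end{theorem}

The proofs in \cite{LZ} refine the classical argument. They require the study of two transcendental functions giving the area of a disk with caps, a separate stability theorem for the inequality $r\ge\omega/3$, and different treatments of small and large inradius. Stability has since been obtained on the sphere \cite{FrS}, for horocyclically convex bodies in the hyperbolic plane \cite{BFS}, and for ball convex bodies \cite{FoS}. The disk with three caps is still the basic tool in \cite{FoS} and in the recent treatment of width constraints in \cite{bog}.

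We use instead a triangle $T\subset K$ of largest area. The width constraint, applied only in the three directions normal to the sides of $T$, gives the quadratic inequality of Lemma~\ref{lem.quadratic}. Theorem~\ref{teo1} follows from it in a few lines. So does the estimate $|K\setminus T|\le 7\delta(K)$ for bodies of width one, which leads to the other two theorems. P\'al's inequality is proved along the way, no result of \cite{LZ} is used, and the deficit is never assumed to be small.

The largest inscribed triangle is a classical device. In particular, the hexagon built on it in the proof of Lemma~\ref{lem.largest}, together with the formula for its area, appears in the work of Bartha, Bencs, B\"or\"oczky and Hug on the Betke--Weil inequality \cite[Section~3]{BBBH}. From \cite{LZ} we borrow the way of aligning an equilateral triangle with a given triangle, applied there to a circumscribed one, and the example showing sharpness.

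\begin{remark}[Exponents and constants]
As observed in \cite{LZ}, none of the three theorems remains true, with any positive constant, if $\eta$, $\alpha$ or $\mathcal A$ is raised to a power less than $1$. The constants given in \cite{LZ} are
\[
\frac1{\sqrt5}\approx0.447,\qquad \frac1{25\sqrt5}\approx\frac1{55.9},\qquad \frac1{25(3\sqrt3+2)\sqrt5}\approx\frac1{402}.
\]
Ours, namely $(\pi-\sqrt3)/2\approx0.705$, $1/53$ and $1/61$, are larger. We do not claim that they are optimal.
\end{remark}

Section~\ref{sec-prel} contains the estimates for the largest triangle, and Section~\ref{sec-r} deduces Theorem~\ref{teo1}. The bound on $|K\setminus T|$ is proved in Section~\ref{sec-T} and applied to Theorems~\ref{teo2} and~\ref{teo3} in Section~\ref{sec-a}. Section~\ref{sec-sharp} checks that the exponents are sharp.

\section{Estimates for the largest inscribed triangle}\label{sec-prel}

The quantities $\delta$, $\eta$, $\alpha$, $\mathcal A$ are invariant under similarities. From now on we therefore fix a convex body $K$ with
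\[
\omega(K)=1,
\]
and write $\delta=\delta(K)=|K|-1/\sqrt3$. We also fix a triangle $T\subset K$ of largest area, which exists by compactness, and call $s$ the length of its longest side. Perimeter is denoted by $P(\cdot)$.

We use two elementary facts about triangles. The width of a triangle is its height over the longest side. Moreover, Heron's formula and the arithmetic--geometric mean inequality give
\begin{equation}\label{isop}
P^2(T)\ge12\sqrt3\,|T|.
\end{equation}

\begin{lemma}\label{lem.largest}
We have
\[
P(T)\le 2|K|+4|T|,\qquad s\le 2|K|,\qquad d_{\mathcal H}(K,T)\le 4|K\setminus T|.
\]
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xslant=0.25,xscale=1.9,yscale=1.5]
\coordinate (V1) at (90:1);
\coordinate (V2) at (210:1);
\coordinate (V3) at (330:1);
\coordinate (Q1) at (270:1);
\coordinate (Q2) at (30:1);
\coordinate (Q3) at (150:1);
\filldraw[fill=gray!25] (V1)--(Q3)--(V2)--(Q1)--(V3)--(Q2)--cycle;
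\filldraw[fill=white] (V1)--(V2)--(V3)--cycle;
\draw[thick] (0,0) circle (1);
\draw[dashed] (-1.2,1)--(1.2,1) node[right] {$\lambda_1=1$};
\draw[dashed] (-1.2,-1)--(1.2,-1) node[right] {$\lambda_1=-u_1$};
\node at (0,0) {$T$};
\node[above] at (V1) {$V_1$};
\node[left] at (V2) {$V_2$};
\node[below right] at (V3) {$V_3$};
\node[below] at (Q1) {$Q_1$};
\node[right] at (Q2) {$Q_2$};
\node[above left] at (Q3) {$Q_3$};
\end{tikzpicture}
\caption{A largest triangle $T$ in $K$. The grey triangles have areas $u_i|T|$.}\label{fig}
\end{figure}

\begin{proof}
Let $V_1,V_2,V_3$ be the vertices of $T$, let $s_i$ be the length of the side opposite to $V_i$, and let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates relative to $T$. Replacing $V_i$ by a point $X\in K$ produces a triangle in $K$ of area $|\lambda_i(X)|\,|T|$. Hence $|\lambda_i|\le1$ on $K$, and
\[
\lambda_i(K)=[-u_i,1]\qquad\text{for some } u_i\in[0,1].
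\]
Thus $K$ lies in a strip whose width is $1+u_i$ times the height $2|T|/s_i$. This width is at least $1$, so
\begin{equation}\label{sides}
s_i\le 2(1+u_i)|T|.
\end{equation}

On $K$ the three coordinates sum to $1$ and none exceeds $1$, so no two are negative at the same point. The three sets $K\cap\{\lambda_i<0\}$ therefore partition $K\setminus T$. Choose $Q_i\in K$ with $\lambda_i(Q_i)=-u_i$. The triangle with apex $Q_i$ over the side opposite to $V_i$ has area $u_i|T|$ and, apart from its base, lies in the $i$-th set (see Figure~\ref{fig}). Consequently
\begin{equation}\label{hexagon}
(u_1+u_2+u_3)|T|\le|K\setminus T|=|K|-|T|.
\end{equation}
The first two claims follow from \eqref{sides} and \eqref{hexagon}.

For the third, let $X\in K\setminus T$, say with $\lambda_1(X)=-v<0$. The other two coordinates of $X$ are non-negative, so $X=(1+v)Y-vV_1$ for some $Y$ on the side $V_2V_3$. Since $s\le4|T|$ by \eqref{sides}, we get
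\[
\|X-Y\|=v\,\|Y-V_1\|\le u_1s\le 4u_1|T|\le4|K\setminus T|.\qedhere
\]
\end{proof}

We measure the size of $T$ by the width $t$ of the equilateral triangle with the same area. In other words, $t>0$ is defined by
\[
|T|=t^2/\sqrt3 .
\]

\begin{lemma}\label{lem.quadratic}
We have $\sqrt3\,|K|\ge 3t-2t^2$ and $t>7/11$.
\end{lemma}

\begin{proof}
Inequality \eqref{isop} reads $P(T)\ge2\sqrt3\,t$. By Lemma~\ref{lem.largest},
\[
\sqrt3\,|K|\ge\frac{\sqrt3}{2}P(T)-2\sqrt3\,|T|\ge3t-2t^2.
\]
Since $\omega(K)=1$, the body $K$ contains a segment of length at least $1$, and a point at distance at least $1/2$ from the line through that segment. Hence $|T|\ge1/4$, and $t^2\ge\sqrt3/4>(7/11)^2$.
\end{proof}

The first inequality of the lemma can be rewritten as
\begin{equation}\label{factored}
\sqrt3\,\delta\ge(1-t)(2t-1).
\end{equation}
This already proves P\'al's inequality $\delta\ge0$: for $t\le1$ the right-hand side is non-negative, and for $t>1$ we have $|K|\ge|T|>1/\sqrt3$.

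\section{Proof of the inradius version}\label{sec-r}

In this section only, we need three standard properties of the perimeter of a convex body (see, e.g., \cite{sch}):
\begin{equation}\label{perimeter}
P(K)\ge P(T),\qquad P(K)\ge\pi,\qquad 2|K|\ge r(K)P(K).
\end{equation}
The first two follow from Cauchy's formula, by which the perimeter is $\pi$ times the mean of the directional widths. For the third, put the origin at the center of a largest inscribed disk. Then $2|K|=\int_{\partial K}x\cdot\nu$, and the outer unit normal $\nu$ satisfies $x\cdot\nu\ge r(K)$.

\begin{proof}[Proof of Theorem~\ref{teo1}]
Write $\eta=\eta(K)$. As $\delta\ge0$, we may assume $\eta>0$. Set $\tau:=P(K)/(2\sqrt3)$. By \eqref{isop} and \eqref{perimeter} we have $\tau\ge t$ and $\tau>9/10$. Since $t>7/11$, it follows that $t+\tau>3/2$, and so
\[
(3t-2t^2)-(3\tau-2\tau^2)=(\tau-t)(2t+2\tau-3)\ge0.
\]
Lemma~\ref{lem.quadratic} and the last inequality in \eqref{perimeter} now give, respectively,
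\[
\frac{\sqrt3\,|K|}{\tau}\ge3-2\tau
\qquad\text{and}\qquad
\frac{\sqrt3\,|K|}{\tau}\ge3r(K)=1+3\eta.
\]
Multiplying the second inequality by $2\tau-1>0$ and adding the first, we obtain $2\sqrt3\,|K|\ge2+3(2\tau-1)\eta$. Therefore
\[
\delta\ge\frac{P(K)-\sqrt3}{2}\,\eta\ge\frac{\pi-\sqrt3}{2}\,\eta.\qedhere
\]
\end{proof}

\section{Intermezzo: the area outside the largest triangle}\label{sec-T}

The two remaining theorems come from the following strengthening of P\'al's inequality.

\begin{proposition}\label{prop}
We have $|K\setminus T|\le7\delta$.
\end{proposition}

\begin{proof}
By definition, $|K\setminus T|=\delta+(1-t^2)/\sqrt3$. If $t\ge1$, this is at most $\delta$. If $t<1$, we rewrite $t>7/11$ as $1+t<6(2t-1)$, and \eqref{factored} gives
\[
1-t^2\le6(1-t)(2t-1)\le6\sqrt3\,\delta.\qedhere
\]
\end{proof}

\section{Proofs of the Hausdorff and Fraenkel versions}\label{sec-a}

Choose Cartesian coordinates with the longest side of $T$ on the horizontal axis and the opposite vertex on the positive vertical axis. The vertices of $T$ are then
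\[
(0,h),\quad(-x_1,0),\quad(x_2,0),\qquad\text{with } x_1+x_2=s.
\]
Let $E\in\mathcal E(K)$ be the equilateral triangle with vertices $(0,1)$ and $(\pm1/\sqrt3,0)$. We first show that corresponding vertices of $T$ and $E$ are close.

\begin{lemma}\label{lem.vertices}
For $j=1,2$ we have
\[
1-7\sqrt3\,\delta\le h\le1,\qquad \frac1{\sqrt3}-23\delta\le x_j\le\frac1{\sqrt3}+25\delta.
\]
\end{lemma}

\begin{proof}
Since $T\subset K$, we have $h=\omega(T)\le1$. Using $s\le2|K|$, then Proposition~\ref{prop} and $|K|\ge1/\sqrt3$, we find
\[
h=\frac{2|T|}{s}\ge\frac{|T|}{|K|}=1-\frac{|K\setminus T|}{|K|}\ge1-7\sqrt3\,\delta.
\]
No side of $T$ is longer than $s$, so the Cauchy--Schwarz inequality gives
\[
x_j+\sqrt3\,h\le2\sqrt{x_j^2+h^2}\le2s\qquad(j=1,2).
\]
Together with $x_1+x_2=s$, this yields
\[
\sqrt3\,h-s\le x_j\le2s-\sqrt3\,h.
\]
It remains to insert $\sqrt3\,h\ge\sqrt3-21\delta$ and $s\le2|K|=2/\sqrt3+2\delta$.
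\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo2}]
By Lemma~\ref{lem.vertices}, corresponding vertices of $T$ and $E$ are at distance at most $25\delta$. Taking convex combinations, we get $d_{\mathcal H}(T,E)\le25\delta$. Lemma~\ref{lem.largest} and Proposition~\ref{prop} give $d_{\mathcal H}(K,T)\le28\delta$. Hence
\[
\alpha(K)\le d_{\mathcal H}(K,T)+d_{\mathcal H}(T,E)\le53\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo3}]
Let $m:=1/\sqrt3-23\delta$. If $m>0$, Lemma~\ref{lem.vertices} shows that the triangle with vertices $(0,h)$ and $(\pm m,0)$ lies in both $T$ and $E$. Thus
\[
|K\cap E|\ge mh\ge m-\frac{1-h}{\sqrt3}\ge\frac1{\sqrt3}-30\delta.
\]
If $m\le0$, the resulting bound on $|K\cap E|$ is trivial. In either case
\[
\mathcal A(K)\le|K|+|E|-2|K\cap E|\le\delta+60\delta=61\delta.\qedhere
\]
\end{proof}

\section{Sharpness of the exponents}\label{sec-sharp}

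For completeness we check the example of \cite[Section~6]{LZ}. Given $\epsilon>0$, let $b=1/\sqrt3+\epsilon$, and let $K_\epsilon$ be the triangle with vertices $(0,1)$ and $(\pm b,0)$. Its base is its longest side, so $\omega(K_\epsilon)=1$ and $\delta(K_\epsilon)=\epsilon$. Every $E\in\mathcal E(K_\epsilon)$ satisfies
\[
d_{\mathcal H}(K_\epsilon,E)\ge\frac{\operatorname{diam}K_\epsilon-\operatorname{diam}E}{2}=\epsilon,
\qquad
|K_\epsilon\Delta E|\ge|K_\epsilon|-|E|=\epsilon,
\]
whence $\alpha(K_\epsilon)\ge\epsilon$ and $\mathcal A(K_\epsilon)\ge\epsilon$. The inradius of a triangle is its area divided by its semiperimeter, so
\[
\eta(K_\epsilon)=\frac{b}{b+\sqrt{1+b^2}}-\frac13=\frac{\epsilon}{2\sqrt3}+o(\epsilon)\qquad\text{as }\epsilon\to0.
\]
If $a$ is any of $\eta$, $\alpha$, $\mathcal A$, and $q<1$, then $\delta(K_\epsilon)/a^q(K_\epsilon)\to0$ as $\epsilon\to0$. Therefore no inequality $\delta\ge c\,a^q$ with $c>0$ holds for all planar convex bodies.

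\end{document}
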